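\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage{geometry,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The induced size-Ramsey number of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a tree $T$ whose two parts have sizes $n_1,n_2$ and maximum degrees $\Delta_1,\Delta_2$, let $\beta(T)=n_1\Delta_1+n_2\Delta_2$. Beck conjectured, and Dellamonica proved, that the size-Ramsey number of $T$ is $\Theta(\beta(T))$. We show that the same formula gives the \emph{induced} size-Ramsey number of every tree, for any fixed number of colours, up to a factor $e^{O(\sqrt{\log\Delta})}$, where $\Delta$ is the maximum degree. In particular, for trees on $n$ vertices we improve Beck's bound $O(n^3\log^4n)$ from 1990 to $n^{2+o(1)}$, and the bound $O(\Delta^3\log\Delta)n$ of Gir\~ao and Hurley to $\Delta^{1+o(1)}n$. Both exponents are optimal. For three or more colours the extra factor cannot be replaced by a constant, and replacing it by $e^{o(\sqrt{\log\Delta})}$ would beat Behrend's construction for the Ruzsa--Szemer\'edi problem.
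\end{abstract}

\section{Introduction}

This paper determines the induced size-Ramsey number of every tree up to a factor which is subpolynomial in its maximum degree.

Call a graph $G$ a \emph{$k$-colour induced host} for $H$ if, however the edges of $G$ are coloured with $k$ colours, some induced subgraph of $G$ is a monochromatic copy of $H$. The \emph{induced size-Ramsey number} $\hat R^k_{\ind}(H)$ is the least number of edges of such a host. Haxell, Kohayakawa and {\L}uczak~\cite{HKL} proved that it is linear for paths and cycles. Dragani\'c, Glock and Krivelevich~\cite{DGK} found a short proof for paths, with a constant polynomial in $k$; see~\cite{BDS,DK,paths} for later work on these constants.

For trees, the non-induced problem is solved. Suppose that the two parts of a tree $T$ have $n_1$ and $n_2$ vertices and maximum degrees $\Delta_1$ and $\Delta_2$, and put
\[
\beta(T)=n_1\Delta_1+n_2\Delta_2.
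\]
Beck~\cite{BeckII} showed that the ordinary size-Ramsey number of $T$ is at least $\beta(T)/4$, and conjectured that this is tight up to a constant factor. The conjecture was proved by Dellamonica~\cite{Del}.

In the induced setting there was a polynomial gap. Beck~\cite{BeckII} proved that $\hat R^2_{\ind}(T)=O(n^3\log^4n)$ for every tree on $n$ vertices, whereas $\beta(T)<n^2$. For trees of maximum degree $\Delta$, Gir\~ao and Hurley~\cite{GH} obtained the bound $O(\Delta^3\log\Delta)n$,\footnote{Their bound is quoted as $O(\Delta^2)n$ in~\cite{HS}. Theorem~\ref{thm:main} improves on either form.} whereas $\beta(T)\le\Delta n$. We close this gap for each individual tree.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for every $k\ge2$ and every tree $T$ of maximum degree $\Delta\ge2$,
\[
\beta(T)/4\le \hat R^k_{\ind}(T)\le e^{C(k+\sqrt{\log\Delta})}\,\beta(T).
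\]
\end{theorem}

The lower bound here is Beck's. An $n$-vertex tree with a vertex of degree $\Delta$ and a path on $n/2$ vertices has $\beta(T)=\Omega(\Delta n)$. So, for fixed $k$, the largest induced size-Ramsey number of an $n$-vertex tree is $n^{2+o(1)}$, and among trees of maximum degree $\Delta\le n/2$ it is $\Delta^{1+o(1)}n$ as $\Delta\to\infty$.

The upper bound comes from a density statement, in which one host serves all trees with the same parameters.

\begin{theorem}\label{thm:density}
There is an absolute constant $C$ for which the following holds. Let $0<\alpha\le1$, and let $\beta,\Delta_1,\Delta_2$ be positive integers with $\Delta_1\ge\max\{\Delta_2,2\}$ and $\beta\ge\Delta_1\Delta_2$. Let $\mathcal T$ be the family of trees with parts $A_1,A_2$ such that, for $i=1,2$, we have $|A_i|\le\beta/\Delta_i$ and all degrees in $A_i$ are at most $\Delta_i$. Then there is a graph $G$ with
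\[
e(G)\le e^{C(1/\alpha+\sqrt{\log\Delta_1})}\,\beta
\]
such that every $G'\subseteq G$ with $e(G')\ge\alpha e(G)$ contains, for every $T\in\mathcal T$, a copy of $T$ which is induced in $G$.
\end{theorem}

Every tree has $n_1\ge\Delta_2$, and hence $\beta(T)\ge\Delta_1\Delta_2$. Theorem~\ref{thm:main} therefore follows on taking $\alpha=1/k$ and letting $G'$ be a largest colour class.

One might hope that Beck's formula holds in the induced setting up to a constant factor. For three or more colours it does not.

\begin{theorem}\label{thm:lower}
The ratio $\hat R^3_{\ind}(T)/\beta(T)$ is unbounded as $T$ ranges over all trees.
\end{theorem}

The reason is that an economical host has to contain many edge-disjoint large induced matchings on few vertices, that is, a \emph{Ruzsa--Szemer\'edi graph}. The same argument shows that replacing $\sqrt{\log\Delta}$ by $o(\sqrt{\log\Delta})$ in Theorem~\ref{thm:main} would give denser Ruzsa--Szemer\'edi graphs than Behrend's construction does. We do not know whether the ratio is unbounded for two colours. Note also that our bound is exponential in $k$, while the one in~\cite{GH} is polynomial in $k$.

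Our main tool is a Ruzsa--Szemer\'edi graph which works at many scales at once. It is presented in Section~\ref{sec:tools}, together with an online allocation procedure. In Section~\ref{sec:upper} we glue many copies of this graph at random and prove Theorem~\ref{thm:density}. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}. All logarithms are to base $2$.

\section{Tools for induced trees}\label{sec:tools}

\subsection{Induced matchings at every scale}

To embed a long induced path we would like the host to look like a matching, and to embed vertices of degree $d$ we would like it to look like a matching blown up by a factor of about $d$. We want the same edges to serve every $d$, since otherwise different degrees could receive different colours. The graph below does this. It is built from Behrend's sphere~\cite{Beh}; the case $j=0$ is in the spirit of the constructions of Ruzsa and Szemer\'edi~\cite{RS} and of Alon, Moitra and Sudakov~\cite{AMS}.

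Let $h$ be a positive integer and let $m=2^h$. We represent the elements of $\Z_m^h$ by vectors in $\{0,\dots,m-1\}^h$. For $0\le j\le h$, a \emph{$j$-box} is the set of all $x\in\Z_m^h$ with a given value of $\lfloor x/2^j\rfloor$, where we round in each coordinate. There are $m^{h-j}$ such boxes, each of size $m^j$. Given $\Sigma\subseteq\Z_m^h$, we call an ordered pair $(x,y)$ with $x+y\in\Sigma$ an \emph{arc}, with \emph{tail} $x$ and \emph{head} $y$.

\begin{lemma}\label{lem:patterns}
There is a set $\Sigma\subseteq\Z_m^h$ with $|\Sigma|\ge m^{h-4}$ such that, for every $0\le j\le h$, the arcs can be partitioned into $m^{h-j+9}$ possibly empty sets, called \emph{$j$-patterns}, with the following properties.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} A $j$-pattern contains at most $m^j$ arcs with any given tail.
\item\label{P2} If $(x,y)$ and $(x',y')$ belong to the same $j$-pattern and $(x',y)$ is an arc, then $x$ and $x'$ lie in the same $j$-box.
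\end{enumerate}
\end{lemma}

\begin{proof}
Norms and inner products are Euclidean and are computed in $\Z^h$. The squared norm takes at most $hm^2/4+1\le m^3$ values on the $m^{h-1}$ points of $\{0,\dots,m/2-1\}^h$. Let $\Sigma$ be a largest set of these points with a common norm, so that $|\Sigma|\ge m^{h-4}$.

Fix $j$. An integer vector of norm at most $3\sqrt h$ has $\ell_1$-norm at most $3h$, so there are at most $2^h\binom{4h}{h}\le m^5$ such vectors, including $0$. Hence we can greedily colour the $j$-boxes with $m^5$ colours so that two distinct boxes get different colours whenever their values of $\lfloor x/2^j\rfloor$ are within distance $3\sqrt h$. In each $j$-box $Q$ which meets $\Sigma$, fix a point $\sigma_Q\in Q\cap\Sigma$. To an arc $(x,y)$ we associate
\begin{itemize}
\item the $j$-box $Q$ containing $x+y$;
\item the $(h-1)$-box containing $x$;
\item the integer $\langle x,\sigma_Q\rangle$, which lies between $0$ and $hm^2/2$;
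\item the colour of the $j$-box containing $x$.
\end{itemize}
Two arcs are put in the same pattern if these four data agree. This gives at most $m^{h-j}\cdot m\cdot m^3\cdot m^5$ patterns, and we add empty ones if necessary. Property~\ref{P1} holds because $|Q|=m^j$.

For~\ref{P2}, let $\sigma,\sigma'\in\Sigma$ represent $x+y$ and $x'+y$, and let $Q$ be the $j$-box containing $\sigma$. The vectors $x-x'$ and $\sigma-\sigma'$ are congruent modulo $m$, and all their entries are less than $m/2$ in absolute value. So they are equal. As $\langle x-x',\sigma_Q\rangle=0$, we get $\langle\sigma,\sigma_Q\rangle=\langle\sigma',\sigma_Q\rangle$. Together with $\|\sigma\|=\|\sigma'\|$, this gives
\[
\|\sigma'-\sigma_Q\|=\|\sigma-\sigma_Q\|\le2^j\sqrt h.
\]
Thus $\|x-x'\|=\|\sigma-\sigma'\|\le2^{j+1}\sqrt h$, and so $\lfloor x/2^j\rfloor$ and $\lfloor x'/2^j\rfloor$ are within distance $3\sqrt h$. The $j$-boxes of $x$ and $x'$ have the same colour, so they coincide.
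\end{proof}

\subsection{Online allocation}

We will have to give each non-leaf of the tree a box of its own. The next lemma lets us do this one vertex at a time, while keeping almost all of our options. Its proof uses the pre-emptive strategy of Aggarwal et al.~\cite{Agg}, which was applied to tree embeddings in~\cite{DelK,GH}; see~\cite{Zim} for a related statement.

\begin{lemma}\label{lem:online}
Let $n,t,d$ be positive integers with $3d\le t$. Let $\mathcal S$ be a finite family of $t$-element sets, and let $f$ be a function on their union. Suppose that
\[
|f(S_1\cup\dots\cup S_a)|\ge(t-d)a
\]
for all distinct $S_1,\dots,S_a\in\mathcal S$ with $a\le2n$. Then there is a procedure which receives up to $n$ distinct members of $\mathcal S$ one at a time, and answers each request $S$ immediately with a set $S^*\subseteq S$ of size at least $t-3d$, such that the sets $f(S^*)$ are pairwise disjoint.
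\end{lemma}

\begin{proof}
For $\mathcal A\subseteq\mathcal S$, write $f(\mathcal A)$ for the image of the union of $\mathcal A$. We maintain a family $\mathcal A$, initially empty, for whose members an answer has been prepared. Between requests, every $S\in\mathcal S\setminus\mathcal A$ will have at most $2d$ elements which are mapped into $f(\mathcal A)$.

If a request belongs to $\mathcal A$, we give the prepared answer. Otherwise we add it to $\mathcal A$. Then, as long as some set outside $\mathcal A$ has more than $2d$ elements mapped into $f(\mathcal A)$, we add that set as well, and call this addition \emph{forced}. The quantity $t|\mathcal A|-|f(\mathcal A)|$ never decreases, and each forced addition raises it by more than $2d$. If $|\mathcal A|$ ever reached $2n$, then at least $n$ additions would have been forced, and this quantity would exceed $2dn$, contrary to the hypothesis. So $|\mathcal A|<2n$ throughout.

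Let $\mathcal A_0$ be the family before the current request. By the hypothesis and Hall's theorem, we can choose $t-d$ elements from each $S\in\mathcal A\setminus\mathcal A_0$ so that all these choices have different images. For each such $S$ we discard the at most $2d$ chosen elements which are mapped into $f(\mathcal A_0)$, and let $S^*$ consist of the rest. The new sets $f(S^*)$ are disjoint from each other, and also from the earlier ones, which lie in $f(\mathcal A_0)$.
\end{proof}

\section{Induced size-Ramsey number of trees}\label{sec:upper}

After Beck's linear bound for paths~\cite{BeckI}, Friedman and Pippenger~\cite{FP} showed that bounded degree trees have linear size-Ramsey number. Haxell and Kohayakawa~\cite{HK} obtained the bound $O(\Delta n)$, and Dellamonica~\cite{Del} the bound $O(\beta(T))$. That the induced size-Ramsey number of bounded degree trees is linear was proved only recently, by Gir\~ao and Hurley~\cite{GH} and by Hunter and Sudakov~\cite{HS}.

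The hosts in~\cite{DGK,GH} come from sparse random graphs. In a random graph of average degree about $\Delta$, an induced forest covers only an $O(\log\Delta/\Delta)$ fraction of the vertices, so such a host needs $\Omega(\Delta^2n/\log\Delta)$ edges. To get below this, we assemble the host from gadgets, as was done in different ways in~\cite{BDS,HS}.

The host is a union of several \emph{layers} on one vertex set. Each layer is a disjoint union of \emph{blocks}, and each block is a blow-up of the graph of arcs from Lemma~\ref{lem:patterns}. Once the subgraph $G'$ is given, we let each block either switch off one of its sides or choose a pattern. We use only vertices which comply with these choices in every layer. By~\ref{P2}, the embedded tree will then be induced as soon as its non-leaves occupy different boxes, and Lemma~\ref{lem:online} takes care of that.

\subsection{The host graph}

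Fix $\alpha,\beta,\Delta_1,\Delta_2$ as in Theorem~\ref{thm:density}. Let $h$ be the least positive integer with $2^{h^2}\ge\Delta_2$, let $m=2^h$, and take $\Sigma$ and the patterns from Lemma~\ref{lem:patterns}. Since $(h-1)^2\le\log\Delta_2$, we have
\begin{equation}\label{eq:m}
\Delta_2\le m^h\le m^2\Delta_2.
\end{equation}
Put
\[
L=\lceil9/\alpha\rceil,\qquad \rho=4^{L+\lceil\sqrt{\log\Delta_1}\,\rceil}.
\]
All our losses will be powers of $\rho$, and we make no attempt to optimise the exponents. We use freely that $m\ge h+1$ and that $\rho$ is at least each of $4^{10}$, $100L^2$, $4^Lm$ and $\log\Delta_1$. Further, let
\[
\nu=\beta/\Delta_1,\qquad K=\lceil2\nu m^{1-h}\rceil,\qquad w_1=1,\qquad w_2=\lceil\Delta_1/\Delta_2\rceil,
\]
\[
d=\rho^2,\qquad t=\rho^{17},\qquad b=\rho^{48}K,\qquad r_i=\rho^{13}w_i\quad(i=1,2).
\]

Take disjoint sets $V_1,V_2$ with $|V_i|=bm^hr_it$, which we call the \emph{sides}. For each $\ell\in[L]$ and $i\in\{1,2\}$ we will choose a bijection
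\[
\pi_{\ell,i}\colon V_i\to[b]\times\Z_m^h\times[r_i]\times[t].
\]
The second coordinate of $\pi_{\ell,i}(v)$ is the \emph{label} of $v$ in layer $\ell$. In layer $\ell$ we define three kinds of vertex sets.
\begin{itemize}
\item A \emph{block} consists of all vertices of $V_1\cup V_2$ with a given first coordinate.
\item A \emph{$j$-cell} consists of the vertices on one side of one block whose labels lie in a given $j$-box. In particular, an $h$-cell is one side of a block.
\item An \emph{atom} consists of the $t$ vertices on one side with given first three coordinates. Their common label is the label of the atom.
\end{itemize}
Each block, cell and atom is regarded as belonging to its layer. Two vertices $u\in V_1$ and $v\in V_2$ are \emph{joined in layer $\ell$} if they lie in the same block of this layer and the sum of their labels in this layer is in $\Sigma$. Let $G$ be the bipartite graph of all pairs which are joined in at least one layer.

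In each layer, a vertex of $V_i$ is joined to all vertices of $|\Sigma|r_{3-i}$ atoms and to no others. So its degree in the layer is $D_i=|\Sigma|r_{3-i}t$, and every layer has $e_0=D_1|V_1|=D_2|V_2|$ edges. By~\eqref{eq:m}, each side of a block has size at most
\begin{equation}\label{eq:z}
z:=m^hr_2t\le2m^2\rho^{30}\Delta_1\le\rho^{32}2^\rho\le4^\rho.
\end{equation}

\begin{lemma}\label{lem:host}
The bijections can be chosen so that the following hold.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item\label{G1} Let $i\in\{1,2\}$, $\ell\in[L]$, $0\le j\le h$ and $1\le a\le2Km^{h-j}$. The union of any $a$ atoms in $V_i$, taken from layers other than $\ell$, meets at least $(t-d)a$ of the $j$-cells of layer $\ell$.
\item\label{G2} $Le_0/2\le e(G)\le\rho^{112}\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the bijections independently and uniformly at random. Fix $i,\ell,j,a$, and condition on $\pi_{\ell,i}$. The side $V_i$ is split into $bm^{h-j}$ equally large $j$-cells of layer $\ell$. Put
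\[
\mu=\frac{ta}{bm^{h-j}}\le2\rho^{-31}.
\]
Specify $a$ atoms of other layers by their coordinates. The number of ways to do so is at most
\[
\binom{Lbz/t}{a}\le\left(\frac{eLbz}{ta}\right)^a\le\left(\frac{eLz}{\mu}\right)^a.
\]
Reveal the vertices at the $ta$ positions of these atoms one by one, and call a step a \emph{repeat} if its vertex lies in a $j$-cell of layer $\ell$ which has been met before. At each step, the vertex is uniform among those not yet revealed in the layer of its atom. The cells met so far cover at most a $\mu$ fraction of $V_i$, and they contain all revealed vertices. So each step is a repeat with conditional probability at most $\mu$. The probability of at least $da$ repeats is therefore at most
\[
\binom{ta}{da}\mu^{da}\le(e\rho^{15}\mu)^{da}\le\mu^{da/2}.
\]
By~\eqref{eq:z}, the probability that~\ref{G1} fails for these $i,\ell,j,a$ is at most
\[
\big(eLz\,\mu^{d/2-1}\big)^a\le\big(eL\,4^\rho\,2^{-\rho^2}\big)^a\le2^{-\rho a}.
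\]
The sum over all $i,\ell,j,a$ is at most $2L(h+1)2^{1-\rho}<1$, so we can fix bijections satisfying~\ref{G1}.

We now deduce~\ref{G2}. By~\ref{G1} with $a=1$ and $j=h$, an atom has at most $d+1$ vertices in any one block of another layer. Hence, if a vertex $v$ is joined to an atom $S$ in the layer of $S$, then at most $L(d+1)\le t/2$ vertices of $S$ are also joined to $v$ in another layer. So at least half of the edges of each layer lie in no other layer, which gives the lower bound.

For the upper bound, note that $\nu\ge\Delta_2\ge m^{h-2}$, so $K\le2\nu m^{2-h}$. With~\eqref{eq:m} and $w_2\le2\Delta_1/\Delta_2$, this gives $Km^{2h}w_2\le4m^4\beta$. Therefore
\[
e(G)\le Lb\,(m^hr_1t)(m^hr_2t)=L\rho^{108}Km^{2h}w_2\le4Lm^4\rho^{108}\beta\le\rho^{112}\beta.\qedhere
\]
\end{proof}

\subsection{The embedding}

We use two standard facts (see~\cite{AS}). By Chernoff's bound, a sum of independent indicator variables with mean at least $M$ is smaller than $M/2$ with probability at most $e^{-M/8}$. By the local lemma, if each of finitely many events has probability at most $p$ and is mutually independent of all but at most $D$ of the others, and $ep(D+1)\le1$, then with positive probability none of them occurs.

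\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $G$ be given by Lemma~\ref{lem:host}. By~\ref{G2} and the choice of $\rho$, it has the required number of edges. Fix $G'\subseteq G$ with $e(G')\ge\alpha e(G)$, and note that $e(G')\ge\alpha Le_0/2>4e_0$.

\medskip\noindent\textbf{Step 1: cleaning.}
Given a set $U$ of vertices, call a layer \emph{rich} for $v\in U\cap V_i$ if at least $D_i/L$ edges of $G'$ between $v$ and $U$ belong to this layer. Starting from $U=V_1\cup V_2$, repeatedly remove a vertex with at most one rich layer. Removing a vertex of $V_i$ destroys at most $2D_i$ edges of $G'[U]$, so at most $4e_0$ edges are destroyed in total. We end with a non-empty set $U$ in which every vertex has at least two rich layers. In particular, $U$ meets both sides.

A \emph{link} in layer $\ell$ is a pair $(v,S)$, where $v\in U$ and $S$ is an atom of layer $\ell$ which is joined to $v$ in this layer and satisfies
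\[
|S\cap U\cap N_{G'}(v)|\ge\frac{t}{2L}.
\]
In a given layer, the atoms which do not form a link with $v\in U\cap V_i$ account for at most $D_i/(2L)$ edges of $G'$ between $v$ and $U$. So in each rich layer, the number of links at $v$ is at least
\begin{equation}\label{eq:links}
\frac{D_i}{2Lt}\ge\frac{m^{h-4}r_{3-i}}{2L}.
\end{equation}

\medskip\noindent\textbf{Step 2: choosing the patterns.}
Independently for each block of each layer, choose a random \emph{mode} as follows. Pick $i\in\{1,2\}$ uniformly. With probability $1/2$, the mode is just $i$. Otherwise it is a triple $(i,j,P)$, where $j$ is uniform in $\{0,\dots,h\}$ and $P$ is a uniformly chosen $j$-pattern. In a given layer, we say that a vertex $v\in V_i$ with label $x$ is
\begin{itemize}
\item \emph{idle} if its block has mode $i$;
\item a \emph{receiver} if its block has a mode $(3-i,j,P)$ and $x$ is the head of an arc of $P$;
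\item a \emph{sender of level $j$} if its block has a mode $(i,j,P)$ and there are at least $2m^jw_{3-i}$ links $(v,S)$ in this layer for which the label $y$ of $S$ satisfies $(x,y)\in P$. We call these links \emph{open}.
\end{itemize}
These three roles are mutually exclusive, and a vertex may have none of them.

Consider a rich layer of a vertex $v\in U\cap V_i$, and fix $j$. For a $j$-pattern $P$, let $\lambda(P)$ be the number of links $(v,S)$ in this layer whose pair of labels lies in $P$. By~\ref{P1} we have $\lambda(P)\le m^jr_{3-i}$. By~\eqref{eq:links}, the average of $\lambda(P)$ over the $m^{h-j+9}$ patterns is at least $\theta m^jr_{3-i}$, where $\theta=1/(2Lm^{13})$. Hence at least a $\theta/2$ fraction of the patterns satisfy
\[
\lambda(P)\ge\theta m^jr_{3-i}/2\ge2m^jw_{3-i}.
\]
So $v$ is a sender of level $j$ in this layer with probability at least
\[
\frac{1}{4(h+1)}\cdot\frac\theta2\ge\frac1{16Lm^{14}}.
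\]

Call a vertex \emph{$(\ell,j)$-ready} if, among the $L-1$ layers other than $\ell$, it is a sender of level $j$ in one and idle in the rest. Call it \emph{$(\ell,*)$-ready} if it is idle in all layers other than $\ell$. Every vertex of $U$ has a rich layer other than $\ell$. Hence, for each $c\in\{*,0,\dots,h\}$, it is $(\ell,c)$-ready with probability at least
\[
\frac{4^{-(L-2)}}{16Lm^{14}}\ge\rho^{-14}.
\]
We claim that the modes can be chosen so that the following holds.
\begin{enumerate}[label=(R)]
\item\label{R} For every link $(v,S)$, in layer $\ell$ say, and every $c\in\{*,0,\dots,h\}$, the set $S\cap N_{G'}(v)$ contains more than $3Ld$ vertices which are $(\ell,c)$-ready.
\end{enumerate}

Fix a link $(v,S)$ in layer $\ell$. By~\ref{G1} with $a=1$ and $j=h$, for each other layer we can delete at most $d$ vertices of $S$ so that the remaining ones lie in different blocks of that layer. So there is a set $W\subseteq S\cap U\cap N_{G'}(v)$ of size at least $t/(2L)-Ld\ge t/(4L)$, no two vertices of which share a block in a layer other than $\ell$. The vertices of $W$ are $(\ell,c)$-ready independently of each other, and the expected number of ready ones is at least $\rho^3/(4L)$. Let $B(v,S,c)$ be the event that fewer than $\rho^3/(8L)$ of them are $(\ell,c)$-ready. Its probability is at most $e^{-\rho^3/(32L)}\le e^{-\rho^2}$.

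This event is determined by the modes of the at most $Lt$ blocks which meet $S$. A block has at most $2z$ vertices, a vertex lies in $L$ atoms, and an atom occurs in at most $z$ links. So the number of events whose atom meets one of these blocks, including $B(v,S,c)$ itself, is at most
\[
Lt\cdot2z\cdot L\cdot z\cdot(h+2)\le\rho^{19}16^\rho\le e^{\rho^2-1}.
\]
By the local lemma, we can fix modes for which none of the events occurs. Since $\rho^3/(8L)>3Ld$, this proves~\ref{R}.

\medskip\noindent\textbf{Step 3: levels in the tree.}
Let $T\in\mathcal T$ have parts $A_1,A_2$. We may assume that $T$ has at least three vertices, since any edge of $G'$ is induced in $G$. Attach a new vertex $o$ to a non-leaf of $T$, put it in the appropriate part, and root the resulting tree $T^+$ at $o$. We call $o$ and the non-leaves of $T$ the \emph{inner} vertices. The leaves of $T$ get \emph{level} $*$, and $o$ gets level $0$. The level of a non-leaf $u\in A_i$ of $T$ is the least $j\ge0$ with $m^jw_{3-i}\ge\deg_T(u)$. It is at most $h$, by~\eqref{eq:m}.

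We claim that for $0\le j\le h$,
\begin{equation}\label{eq:levels}
\text{each part of $T^+$ has at most $2\nu m^{1-j}\le Km^{h-j}$ vertices of level $j$.}
\end{equation}
In $T$, the degrees in $A_1$ sum to $e(T)\le\beta/\Delta_1+\beta/\Delta_2\le2w_2\nu$. The degrees of the non-leaves in $A_2$ sum to at most
\[
2\sum_{u\in A_2}(\deg_T(u)-1)=2(|A_1|-1)\le2w_1\nu.
\]
A vertex of $A_i$ of level $j\ge1$ has degree greater than $m^{j-1}w_{3-i}$, which gives~\eqref{eq:levels} for $j\ge1$. All vertices of level $0$ other than $o$ lie in $A_1$, so there are at most $\nu+1\le2\nu m$ vertices of level $0$.

\medskip\noindent\textbf{Step 4: embedding the tree.}
For each $i\in\{1,2\}$, $\ell\in[L]$ and $0\le j\le h$, we run a separate copy of the procedure from Lemma~\ref{lem:online}, which we call \emph{procedure $(i,\ell,j)$}. Its family consists of the atoms in $V_i$ of all layers other than $\ell$, its function maps a vertex to its $j$-cell in layer $\ell$, and $n=Km^{h-j}$. The hypothesis of the lemma holds by~\ref{G1}.

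We embed the vertices of $T^+$ one at a time, each after its parent, sending part $i$ into $V_i$. A vertex $u$ is first given a link, whose atom and layer we denote by $S_u$ and $\ell_u$. It is then given an image $\varphi(u)\in S_u$ which is $(\ell_u,c)$-ready, where $c$ is the level of $u$. If $u$ is an inner vertex of level $j$, then $\varphi(u)$ is a sender in exactly one layer other than $\ell_u$. We call this the \emph{out-layer} of $u$, and the $j$-cell of this layer containing $\varphi(u)$ is the \emph{out-cell} of $u$. We maintain two properties.
\begin{enumerate}[label=(\Alph*)]
\item\label{A} The atoms $S_u$ are distinct.
\item\label{B} The out-cells of the inner vertices are distinct.
\end{enumerate}

\emph{Choosing the link.} For $o$ we take any link whose atom is on the correct side. For a vertex $u$ with parent $p$, we take an open link $(\varphi(p),S_u)$ in the out-layer of $p$, such that $S_u$ is neither $S_o$ nor the atom of an earlier child of $p$. This is possible because, by the definition of the levels, $\varphi(p)$ has at least twice as many open links in this layer as $p$ has children.

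To check~\ref{A}, suppose that $S_u$ was already given to a child of some $p'\ne p$. Then $p$ and $p'$ have the same out-layer, and both images lie in the block of $S_u$, on the side opposite to $S_u$. Let this block have mode $(i,j,P)$, and let $x,x',y$ be the labels of $\varphi(p),\varphi(p'),S_u$ in it. Both $(x,y)$ and $(x',y)$ lie in $P$. By~\ref{P2}, $p$ and $p'$ have the same out-cell, contradicting~\ref{B}.

\emph{Choosing the image.} Let $(v,S_u)$ be the link of $u$. If $u$ has level $*$, we let $\varphi(u)$ be any $(\ell_u,*)$-ready vertex of $S_u\cap N_{G'}(v)$, which exists by~\ref{R}. Now let $u$ be an inner vertex of level $j$ in part $i$. We submit $S_u$ to procedure $(i,\ell,j)$ for each $\ell\ne\ell_u$. By~\ref{A} and~\eqref{eq:levels}, the requests to each procedure are distinct and do not exceed the permitted number. Each of the $L-1$ answers omits at most $3d$ vertices of $S_u$. So, by~\ref{R}, some $(\ell_u,j)$-ready vertex of $S_u\cap N_{G'}(v)$ lies in all the answers, and we let $\varphi(u)$ be such a vertex.

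To check~\ref{B}, suppose that two inner vertices had the same out-cell. They would then have the same part $i$, out-layer $\ell$ and level $j$. Their images would lie in the answers of procedure $(i,\ell,j)$ to two different requests, and hence in different $j$-cells of layer $\ell$, a contradiction.

\medskip\noindent\textbf{Step 5: the copy is induced.}
We now restrict $\varphi$ to $T$. By construction, it maps the edges of $T$ to edges of $G'$. Let $u\in V(T)$. Since the link of $u$ is open, $\varphi(u)$ is a receiver in layer $\ell_u$. It is a sender in the out-layer of $u$, if $u$ has one, and it is idle in all remaining layers. In particular, $\varphi(u)$ determines $\ell_u$ and hence $S_u$, so $\varphi$ is injective on $V(T)$ by~\ref{A}.

Suppose that $u,u'\in V(T)$ and that $\varphi(u)$ and $\varphi(u')$ are joined in some layer $\ell$. They lie on opposite sides of one block, and each has one of the three roles in this layer. The mode of the block cannot be $1$ or $2$, because then the vertices on one of its sides would have no role. So it has the form $(i,j,P)$, and we may assume that $\varphi(u')\in V_i$. Then $\varphi(u')$ is a sender, so $\ell$ is the out-layer of $u'$. Also $\varphi(u)$ is a receiver, so $\ell=\ell_u$, which is the out-layer of the parent $p$ of $u$ in $T^+$.

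Let $x,x',y$ be the labels of $\varphi(p),\varphi(u'),\varphi(u)$ in layer $\ell$. We have $(x,y)\in P$, since the link of $u$ is open. The label $x'$ is the tail of an arc of $P$, since $\varphi(u')$ is a sender. Finally, $(x',y)$ is an arc, since $\varphi(u')$ and $\varphi(u)$ are joined in layer $\ell$. By~\ref{P2}, the labels $x$ and $x'$ lie in the same $j$-box. So $p$ and $u'$ have the same out-cell, and $u'=p$ by~\ref{B}. Thus $uu'$ is an edge of $T$, and the copy is induced in $G$.
\end{proof}

\section{Hosts for trees contain Ruzsa--Szemer\'edi graphs}\label{sec:lower}

Ruzsa and Szemer\'edi~\cite{RS} proved that an $N$-vertex graph whose edge set is a union of at most $N$ induced matchings has $o(N^2)$ edges. Using Behrend's construction, they also found such graphs with $N^2e^{-O(\sqrt{\log N})}$ edges. Fox and Sudakov~\cite{FS} showed that the induced Ramsey number of a tree, which counts the vertices of the host, can be superlinear. Conlon, Fox and Sudakov~\cite{CFS} then related the induced Ramsey problem for a star versus a matching directly to Ruzsa--Szemer\'edi graphs. The following lemma adapts their idea to counting edges.

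\begin{lemma}\label{lem:lower}
Let $n\ge\Delta\ge2$, and suppose that either $k=3$, or $k=2$ and $n\ge\Delta^2$. There is a tree $T$ with at most $5n$ vertices and maximum degree $\Delta$ such that, in every $k$-colour induced host $G$ for $T$, some set of at most $2e(G)/\Delta$ vertices spans $\Delta$ edge-disjoint induced matchings with $n$ edges each.
\end{lemma}

\begin{proof}
Take a path $v_1\dots v_{3n-1}$, and attach leaves to $v_1$ and $v_2$ until both have degree $\Delta$. If $k=2$, also attach leaves to the new neighbours of $v_1$ until they have degree $\Delta$. The resulting tree $T$ has at most $5n$ vertices and contains an induced matching with $n$ edges.

Let $W$ be the set of vertices of degree at least $\Delta$ in $G$, so that $|W|\le2e(G)/\Delta$. Take a maximal family of edge-disjoint induced matchings with $n$ edges in $G[W]$, and suppose that it has fewer than $\Delta$ members. Let $E_1$ be the set of edges of $G$ not contained in $W$, let $E_2$ be the union of the family, and let $E_3$ consist of the remaining edges.

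By maximality, no induced copy of $T$ lies in $E_3$. No copy lies in $E_2$, whose maximum degree is less than $\Delta$. No copy lies in $E_1$, because the edge $v_1v_2$ has to be mapped into $W$. This is a contradiction if $k=3$. If $k=2$, we give $E_1$ and $E_2$ the same colour. In a copy of $T$ in this colour, all $\Delta$ edges at $v_1$ would be mapped into $W$, and hence into $E_2$, which is again impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $T_n$ be the tree given by Lemma~\ref{lem:lower} with $k=3$ and $\Delta=n$. Then $\beta(T_n)\le5n^2$. Write $\hat R^3_{\ind}(T_n)=\kappa_nn^2$. The lemma yields a graph on $N$ vertices, where $2n\le N\le2\kappa_nn$, which is a union of $n$ induced matchings and has
\[
n^2\ge\frac{N^2}{4\kappa_n^2}
\]
edges. By the theorem of Ruzsa and Szemer\'edi, $\kappa_n\to\infty$.
\end{proof}

The last display also shows that a bound $\hat R^3_{\ind}(T)\le e^{o(\sqrt{\log\Delta})}\beta(T)$ would produce such graphs with $N^2e^{-o(\sqrt{\log N})}$ edges, as claimed in the introduction. For two colours, Lemma~\ref{lem:lower} shows that a bound $O(\beta(T))$ would give graphs on $O(n)$ vertices with $\lfloor\sqrt n\rfloor$ edge-disjoint induced matchings of size $n$. For comparison, the construction of Fischer et al.~\cite{Fis} gives $n^{\Omega(1/\log\log n)}$ such matchings.

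\end{document}
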